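\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DP}{\mathbf{DP}}
\newcommand{\MSO}{\mathbf{MSO}}
\newcommand{\CMSO}{\mathbf{CMSO}}
\newcommand{\bh}{\operatorname{bh}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\disj}{\operatorname{dp}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gH}{\mathrel{\mathcal{H}}}

\title{Aperiodic contexts and disjoint-paths logic\\ on graphs of bounded pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk characterized separator logic on graphs of bounded pathwidth by an aperiodicity condition, and left open the case of the stronger disjoint-paths logic. We settle this case: a recognizable language is definable if and only if it cannot count the repetitions of any context whose linkages are idempotent. Definability is therefore decidable. On graphs of pathwidth at most $k$, predicates about $k$ disjoint families of paths give the whole logic, and $k-1$ families do not.
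\end{abstract}

\section{Introduction}

The expressive power of first-order logic on finite words is well understood. By theorems of Sch\"utzenberger~\cite{Sch65} and of McNaughton and Papert~\cite{MP71}, the following conditions on a regular language coincide:
\begin{enumerate}
\item[a)] it is defined by a first-order sentence using the order of positions,
\item[b)] it has a star-free expression,
\item[c)] its syntactic monoid is aperiodic.
\end{enumerate}
The last condition can be tested on an automaton, which makes the first two decidable.

A graph has no order of positions, and connectivity predicates are a natural substitute. \emph{Separator logic} extends first-order logic with predicates stating that two vertices remain connected after some others are deleted~\cite{Boj21,SSV23}. \emph{Disjoint-paths logic}, written $\DP$, has predicates stating that given pairs of vertices are joined by disjoint paths~\cite{SSV23}. It is strictly stronger. For instance, it expresses planarity and the exclusion of any fixed topological minor.

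Boja\'nczyk~\cite{Boj21} proved a Sch\"utzenberger theorem for separator logic on graphs of bounded pathwidth. He deduced that it is decidable whether a sentence of monadic second-order logic ($\MSO$) can be expressed in separator logic on these graphs. The same problem for disjoint-paths logic is among his open questions~\cite[Section~4, item~4]{Boj21}.

\subsection*{Contribution}

We solve this problem. A context is a graph with a left and a right boundary, and its behavior records which paths can be routed simultaneously between boundary vertices. We show that a recognizable language is definable in $\DP$ on graphs of pathwidth at most $k$ exactly when every context with an idempotent behavior is aperiodic for the language.

The logic has predicates of every arity, so no single finite monoid of behaviors accounts for all of them. We therefore divide it into levels $\DP_1\subseteq\DP_2\subseteq\cdots$, according to the number of disjoint \emph{families} of paths in a predicate, and characterize each level. The first level is separator logic, for which we obtain another proof of Boja\'nczyk's theorem. We then show that on pathwidth at most $k$ the hierarchy stops exactly at level $k$. This makes definability decidable and the least sufficient level computable.

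As an application, order-invariant $\DP$ is no stronger than $\DP$ on a minor-closed class if and only if the class has bounded pathwidth.

\subsection*{Related work}

Work on disjoint-paths logic has mostly concerned model checking~\cite{GST23,SSSTV24}, apart from the inexpressibility results of~\cite{SSV23}. The closest work to ours is~\cite{Boj21}. Our Theorem~\ref{thm:product} follows the plan of the proof given there that separator logic is closed under fusion. The additional step is to confine disjoint paths to a component.

Monoids of boundary-to-boundary behaviors come from two-way automata~\cite{She59,Bir89}, where Carton and Dartois related their aperiodicity to first-order logic~\cite{CD15}. Boja\'nczyk and Pilipczuk used reachability behaviors to study pathwidth~\cite{BP16}.

For free monoids, the algebraic step of our proof is Straubing's relative form of Sch\"utzenberger's theorem~\cite{Str79}. Sch\"utzenberger's theorem was extended to trace monoids by Guaiana, Restivo and Salemi~\cite{GRS92}. We need the relative form for an arbitrary finitely generated monoid, and we include its proof.

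\subsection*{Structure}

Section~\ref{sec:def} introduces the logic, contexts and aperiodicity, and Section~\ref{sec:main} states the characterization. Section~\ref{sec:prod} deals with powers and products of contexts. The two implications are proved in Sections~\ref{sec:toap} and~\ref{sec:tolog}, and Section~\ref{sec:cons} draws the consequences. Two proofs are deferred to the appendix.

\section{Definitions}\label{sec:def}

Graphs are finite, simple, undirected and possibly empty, and are taken up to isomorphism. A \emph{language} is a set of graphs. We write $[n]$ for $\{1,\dots,n\}$. A path may consist of a single vertex. Its \emph{inner} vertices are those other than its ends.

A \emph{path decomposition} is a sequence of sets of vertices, called bags, such that every vertex and every edge lies in a bag, and the bags containing a given vertex are consecutive. A graph has \emph{pathwidth at most $k$} if it has a path decomposition with bags of size at most $k+1$.

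\subsection{Disjoint-paths logic}

The logic $\DP$ is first-order logic with equality, the edge relation and, for each $s$, a predicate $\disj_s(x_1,y_1,\dots,x_s,y_s)$. This predicate states that there are paths from $x_i$ to $y_i$, for $i\in[s]$, such that no inner vertex of one path lies on another.

\begin{example}\label{ex:ladder}
A ladder consists of two paths $a_0\cdots a_n$ and $b_0\cdots b_n$ together with the rungs $a_ib_i$. Two disjoint paths from the first rung to the last one must each use exactly one vertex of every rung. Hence $\disj_2(a_0,a_n,b_0,b_n)$ holds and $\disj_2(a_0,b_n,b_0,a_n)$ fails. The logic can thus tell which corners are on the same side of the ladder.
\end{example}

When a graph is cut in two, a single path may be cut into many pieces. The number $s$ is therefore not a convenient parameter. We count families of paths instead, and allow paths of the same family to intersect.

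\begin{definition}[Demands and levels]
Let $T$ be a set of vertices of a graph $G$. An \emph{$r$-demand} on $T$ is a set $D\subseteq T\times T\times[r]$. It is \emph{feasible} in $(G,T)$ if the vertices outside $T$ can be colored with $[r]$ so that, for every $(x,y,c)\in D$, some path from $x$ to $y$ has all its inner vertices outside $T$ and of color $c$.

The logic $\DP_r$ is first-order logic with equality, the edge relation and a predicate $\link_D(x_1,\dots,x_t)$ for every $t$ and every $D\subseteq[t]\times[t]\times[r]$. This predicate states that the demand $\{(x_i,x_j,c):(i,j,c)\in D\}$ is feasible in $(G,\{x_1,\dots,x_t\})$.
\end{definition}

Let $T_0\subseteq T$, and suppose that $T\setminus T_0$ is colored. A \emph{chain} for a triple $(x,y,c)$ in a demand $D'$ on $T$ is a sequence $x=t_0,\dots,t_p=y$, with $p\ge0$, such that $t_1,\dots,t_{p-1}$ lie in $T\setminus T_0$ and have color $c$, and every $(t_{i-1},t_i,c)$ belongs to $D'$.

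\begin{lemma}\label{lem:glue}
Let $G$ be the union of subgraphs $G_1,\dots,G_n$. Let $T_0\subseteq T\subseteq V(G)$, where $T$ contains every vertex shared by two of the subgraphs. An $r$-demand $D$ is feasible in $(G,T_0)$ if and only if there are a coloring of $T\setminus T_0$ and $r$-demands $D_i$ feasible in $(G_i,T\cap V(G_i))$ such that every triple of $D$ has a chain in $D_1\cup\dots\cup D_n$.
\end{lemma}

\begin{proof}
Cut the paths witnessing $D$ at the vertices of $T$. Each piece lies in a single $G_i$, and the pieces give the demands $D_i$. Conversely, the colorings for the $D_i$ have disjoint domains and can be combined. A chain then yields a walk with inner vertices of the right color, and this walk contains a suitable path.
\end{proof}

Taking $n=1$, the demands feasible on a set determine those feasible on its subsets. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:levels}
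The logic $\DP_1$ has the same expressive power as separator logic. A property is definable in $\DP$ if and only if it is definable in some $\DP_r$.
\end{lemma}

\subsection{Contexts}

A \emph{context of sort $(i,j)$} is a graph with a tuple of $i$ distinct \emph{left ports} and a tuple of $j$ distinct \emph{right ports}. A vertex may be both a left and a right port. Graphs are the contexts of sort $(0,0)$.

If $u$ has sort $(h,i)$ and $v$ has sort $(i,j)$, their \emph{product} $uv$ is obtained from their disjoint union by identifying the right ports of $u$ with the left ports of $v$, in order, and merging parallel edges. The identified vertices form the \emph{interface}. The ports of $uv$ are the left ports of $u$ and the right ports of $v$. The product is associative. Its \emph{identities} are the edgeless contexts in which both port tuples list all vertices in the same order.

Let $k\ge1$. A \emph{$k$-letter} is a context with at most $k+1$ vertices and at most $k$ ports on each side, and $P_k$ is the set of products of $k$-letters. A context is \emph{$k$-narrow} if it has a path decomposition with bags of size at most $k+1$ whose first bag contains the left ports and whose last bag contains the right ports.

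Products of $k$-narrow contexts are $k$-narrow. Moreover, $P_k$ is the set of $k$-narrow contexts with at most $k$ ports on each side. Indeed, once consecutive bags are distinct, their intersections have size at most $k$, so the bags induce $k$-letters. In particular, the graphs in $P_k$ are those of pathwidth at most $k$.

Formulas about contexts have one free variable for each port. A set of contexts, of finitely many sorts, is \emph{definable} if its restriction to each sort is defined by a formula. We write $u\equiv^r_q v$ if $u$ and $v$ have the same sort and satisfy the same $\DP_r$ formulas of quantifier rank at most $q$. Up to equivalence there are finitely many atomic formulas in given variables. So $\equiv^r_q$ has finitely many classes in each sort, and each class is definable. We use the same notation for contexts carrying further marked vertices, also named by free variables.

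\begin{lemma}\label{lem:cong}
If $u\equiv^r_q u'$, $v\equiv^r_q v'$ and $uv$ is defined, then $uv\equiv^r_q u'v'$. This also holds for contexts with marked vertices.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=0$, equalities and edges are immediate. For link predicates, apply Lemma~\ref{lem:glue}, where $T$ consists of the ports and marked vertices of both factors. For the inductive step, consider the Ehrenfeucht--Fra\"iss\'e game. A vertex chosen in a product lies in one of the factors, and it is answered in the corresponding factor of the other product.
\end{proof}

\subsection{Behaviors and aperiodicity}

The \emph{$r$-behavior} $\bh_r(w)$ of a context $w$ is its $\equiv^r_0$-class. It is described by the sort of $w$, the equalities and edges between ports, and the $r$-demands that are feasible on the set of all ports. By Lemma~\ref{lem:glue}, the behavior of a product can be computed from those of the factors. A context $w$ of sort $(m,m)$ is \emph{$r$-idempotent} if $\bh_r(w^2)=\bh_r(w)$.

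\begin{example}\label{ex:twist}
Take the ladder with two rungs, with left ports $(a_0,b_0)$ and right ports $(b_1,a_1)$, and call this context $t$. For $n\ge2$, any two ports of $t^n$ are joined through non-port vertices, and $t^n$ is $1$-idempotent. By Example~\ref{ex:ladder}, the $2$-behavior of $t^n$ reveals the parity of $n$. Hence no odd power of $t$ is $2$-idempotent.
\end{example}

Let $L$ be a language. For $w,w'\in P_k$ of the same sort, write $w\sim_L w'$ if
\[
uwv\in L\iff uw'v\in L
\]
for all $u,v\in P_k$ such that $uwv$ is a graph. This is a congruence on $P_k$.

\begin{definition}[Aperiodicity]
The language $L$ is \emph{$k$-recognizable} if $\sim_L$ has finitely many classes on $P_k$. It is \emph{$(k,r)$-aperiodic} if for every $r$-idempotent $w\in P_k$ there is $n\ge1$ such that $w^n\sim_L w^{n+1}$.
\end{definition}

\begin{example}
Let $e$ be a single edge with one end as left port and the other as right port. The context $e^2$ is $r$-idempotent for every $r$. So the language of paths whose length is divisible by $4$ is not $(k,r)$-aperiodic for any $k$ and $r$. In contrast, a $(k,2)$-aperiodic language may distinguish the odd powers of the context $t$ from the even ones.
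\end{example}

\section{Main result}\label{sec:main}

A language is definable in a logic \emph{on pathwidth $k$} if some sentence of the logic agrees with it on all graphs of pathwidth at most $k$.

\begin{theorem}\label{thm:main}
Let $L$ be a language and let $k,r\ge1$.
\begin{enumerate}
\item $L$ is definable in $\DP_r$ on pathwidth $k$ if and only if it is $k$-recognizable and $(k,r)$-aperiodic.
\item $L$ is definable in $\DP$ on pathwidth $k$ if and only if it is $k$-recognizable and $(k,k)$-aperiodic.
\end{enumerate}
\end{theorem}

The conditions are necessary by Theorem~\ref{thm:nec} and sufficient by Theorem~\ref{thm:suf}. For the second item, these are combined with Lemma~\ref{lem:levels}. We first collect the properties of powers and products on which both proofs depend.

\section{Powers and products of contexts}\label{sec:prod}

If the atomic formulas cannot count the copies of a context, then neither can quantified formulas.

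\begin{lemma}\label{lem:pow}
Let $w$ be a context of sort $(m,m)$ such that $\bh_r(w^n)$ is eventually constant. For every $q$, we have $w^n\equiv^r_q w^{n+1}$ for all large $n$.
\end{lemma}

\begin{proof}
The case $q=0$ is the hypothesis. Suppose that the claim holds for $q$ and all $n\ge n_q$, and let $n\ge2n_q+1$.

A vertex of $w^n$ lies in the middle factor of a product $w^a\,w\,w^b$ with $a+b=n-1$. One of $a,b$ is at least $n_q$. Increase this exponent by one and mark the same vertex of the middle factor. By Lemma~\ref{lem:cong}, the two marked contexts are $\equiv^r_q$-equivalent.

For a vertex of $w^{n+1}$, one of the two exponents is at least $n_q+1$, and we decrease it by one. Thus $w^n\equiv^r_{q+1}w^{n+1}$.
\end{proof}

On words, closure of first-order logic under concatenation is immediate, since a position determines a factorization. On graphs, an interface does not determine a factorization: each component of the rest of the graph still has to be assigned to a side. The closure property holds nonetheless. The proof is in the appendix.

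\begin{theorem}\label{thm:product}
If two sets of contexts $K$ and $K'$ are definable in $\DP_r$, then so is $KK'=\{uv: u\in K,\ v\in K',\ uv\text{ is defined}\}$.
\end{theorem}

\section{From disjoint-paths logic to aperiodicity}\label{sec:toap}

Even with two ports, more colors give more information, since they count parallel paths. The next lemma shows that colors beyond the number of ports on one side reveal no new periodicity.

\begin{lemma}\label{lem:colors}
Let $w$ be a $k$-idempotent context of sort $(m,m)$, with $m\le k$. For every $r$, the sequence $\bh_r(w^n)$ is eventually constant.
\end{lemma}

\begin{proof}
All positive powers of $w$ have the same $k$-behavior, hence the same equalities and edges between ports. The relation ``left port $i$ equals right port $j$'' is an idempotent partial injection of $[m]$, so it is a partial identity. Let $Z$ be the set of vertices that are both left and right ports.

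In $w^n$, let $S_0$ be the left ports, $S_1,\dots,S_{n-1}$ the interfaces between consecutive copies, and $S_n$ the right ports. Any two of these sets intersect exactly in $Z$. There are finitely many $r$-demands on the ports. It therefore suffices to show that, for large $n$, an $r$-demand $D$ that is feasible in $w^n$ is also feasible in $w^{n+1}$.

Fix a coloring of $w^n$ and one witnessing path for each triple of $D$. There are at most $d=4m^2r$ paths. If $n-1>r^m(d+1)$, then $d+2$ of the interfaces $S_1,\dots,S_{n-1}$ carry the same tuple of colors outside $Z$. They delimit $d+1$ consecutive blocks, each a positive power of $w$.

Say that a path is \emph{trapped} in a block if it has inner vertices and all of them are non-port vertices of that block. A path is trapped in at most one block. So some block $X=w^j$ traps no path.

Cut the paths at the ports of $X$, and consider a piece that contains a non-port vertex of $X$. The only ports of $w^n$ that lie in $X$ are those of $Z$. Hence this piece runs between two ports of $X$, and its inner vertices are non-port vertices of $X$. It is not a whole path, since no path is trapped. One of its ends is therefore an inner vertex of the path. That end is a port of $X$ outside $Z$, and it has the color of the path.

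Both sides of $X$ carry the same tuple of colors. So the pieces under consideration use at most $m\le k$ colors. After renaming colors, they witness a $k$-demand on the ports of $X$. As $\bh_k(w^j)=\bh_k(w^{j+1})$, this demand is also feasible in $w^{j+1}$.

Now replace $X$ by $w^{j+1}$, keeping the colors of its ports and of all vertices outside it. Replace the above pieces by the new paths, with the original names of the colors. All other pieces remain available, including the single edges between ports of $X$. We obtain walks, and hence paths, that witness $D$ in $w^{n+1}$.
\end{proof}

\begin{theorem}\label{thm:nec}
If $L$ is definable in $\DP_r$ on pathwidth $k$, then it is $k$-recognizable, $(k,r)$-aperiodic and $(k,k)$-aperiodic.
\end{theorem}

\begin{proof}
Let $q$ be the quantifier rank of a defining sentence. By Lemma~\ref{lem:cong}, the relation $\equiv^r_q$ refines $\sim_L$ on $P_k$. So $L$ is $k$-recognizable.

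Let $w\in P_k$ be $r$-idempotent or $k$-idempotent. Then $\bh_r(w^n)$ is eventually constant, trivially in the first case and by Lemma~\ref{lem:colors} in the second. Lemma~\ref{lem:pow} gives $w^n\equiv^r_q w^{n+1}$ for large $n$, and hence $w^n\sim_L w^{n+1}$.
\end{proof}

\section{From aperiodicity to disjoint-paths logic}\label{sec:tolog}

A graph has many path decompositions, and we do not try to define one. We show instead that $P_k$ is itself definable. The definable subsets of $P_k$ are then closed under complement and product, and Sch\"utzenberger's induction can be carried out directly on contexts.

In this section $k$ and $r$ are fixed. \emph{Definable} means definable in $\DP_r$, and \emph{narrow} means $k$-narrow.

\subsection{Defining bounded pathwidth}

All contexts in this subsection have at most $k+1$ ports on each side. The \emph{connectivity} $\kappa(w)$ is the least size of the interface in a factorization $w=uv$. Taking an identity as a factor shows that $\kappa(w)\le k+1$. Also, $\kappa(uv)\le\min(\kappa(u),\kappa(v))$.

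A set of vertices that meets every path from a left port to a right port is the interface of a factorization. By Menger's theorem, $w$ therefore contains $\kappa(w)$ disjoint paths from left ports to right ports.

A factor of a narrow context need not be narrow. The following argument, familiar from linked decompositions~\cite{Tho90}, gives a case where it is.

\begin{lemma}\label{lem:menger}
Let $uv$ be narrow, with an interface of size $c$. If $\kappa(v)=c$, then $u$ is narrow. If $\kappa(u)=c$, then $v$ is narrow.
\end{lemma}

\begin{proof}
By symmetry we prove the first claim. There are $c$ disjoint paths $Q_s$ in $v$, one from each vertex $s$ of the interface to a right port. The path $Q_s$ meets $u$ only in $s$.

Take a decomposition witnessing that $uv$ is narrow. In every bag, replace the vertices of each $Q_s$ by $s$, and delete the remaining vertices outside $u$. No bag grows. The bags meeting a path are consecutive, so the result is a path decomposition of $u$. Its first bag contains the left ports of $u$. Its last bag contains the interface, because the original last bag met every $Q_s$.
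\end{proof}

Let $S$ be the finite set of contexts with at most $k+1$ vertices. Let $K_c$ be the set of contexts of connectivity at least $c$, and let $N_c$ be the set of narrow contexts in $K_c$. Call $u\in K_c$ \emph{$c$-prime} if, in every factorization of $u$ with an interface of size $c$, one of the two factors has only $c$ vertices.

\begin{lemma}\label{lem:prime}
A $c$-prime context is narrow if and only if it belongs to $S\cup SN_{c+1}S$.
\end{lemma}

\begin{proof}
All contexts in this set are narrow. Conversely, let $u\notin S$ be narrow and $c$-prime. By inserting bags and removing repetitions, we get a decomposition $B_0,\dots,B_n$ with bags of size at most $k+1$ in which $B_0$ is the set of left ports, $B_n$ is the set of right ports, and consecutive bags differ by exactly one vertex. Since $u\notin S$, we have $n\ge2$.

Each $B_i$ is the interface of a factorization of $u$, whose factors have vertex sets $B_0\cup\dots\cup B_i$ and $B_i\cup\dots\cup B_n$. Thus $|B_i|\ge c$. If $|B_i|=c$ with $0<i<n$, then both neighboring bags have size $c+1$, which contradicts primality. So $B_1,\dots,B_{n-1}$ all have more than $c$ vertices.

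Let $u'$ be the context induced by $B_1\cup\dots\cup B_{n-1}$, with left ports $B_1$ and right ports $B_{n-1}$. It is narrow, and $u=su's'$ with $s,s'\in S$. Suppose that $u'=vv'$ with an interface of size at most $c$. Then $u=(sv)(v's')$, so this size is exactly $c$. But $sv$ contains $B_1$ and $v's'$ contains $B_{n-1}$, again contradicting primality. Hence $u'\in N_{c+1}$.
\end{proof}

\begin{proposition}\label{prop:pw}
The set $P_k$ is definable. In particular, a sentence of separator logic defines the graphs of pathwidth at most $k$ among all graphs.
\end{proposition}

\begin{proof}
Finite sets of contexts are definable. We freely use Boolean operations and Theorem~\ref{thm:product}.

The set $K_c$ is definable, since its complement is the union, over $j<c$, of the products of all contexts with $j$ right ports by all contexts with $j$ left ports. The set $\Pi_c$ of $c$-prime contexts is definable too. It is $K_c\setminus UV$, where $U$ and $V$ consist of the contexts with more than $c$ vertices and with $c$ right ports, respectively $c$ left ports.

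Let $X_c$ consist of the identities and the contexts with $c$ right ports. Let $Y_c$ consist of the identities and the contexts with $c$ left ports. We claim that, for $0\le c\le k+1$,
\begin{equation}\label{eq:N}
N_c=K_c\setminus X_c\,\bigl(\Pi_c\setminus(S\cup SN_{c+1}S)\bigr)\,Y_c.
\end{equation}

First let $w\in N_c$, and let $w=xuy$ with $x\in X_c$, $u\in\Pi_c$ and $y\in Y_c$. Either $y$ is an identity, or it has $c$ left ports and $\kappa(y)=c$. In both cases $xu$ is narrow, by Lemma~\ref{lem:menger}. In the same way, $u$ is narrow. Lemma~\ref{lem:prime} then gives $u\in S\cup SN_{c+1}S$. So $w$ belongs to the right-hand side of~\eqref{eq:N}.

Conversely, let $w$ belong to the right-hand side. A context of $K_c$ that is not $c$-prime is a product, along an interface of size $c$, of two contexts of $K_c$ with fewer vertices. By induction, $w$ is a product of $c$-prime contexts along interfaces of size $c$. Each of them lies in $S\cup SN_{c+1}S$, so each is narrow, and so is $w$.

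As $N_{k+2}$ is empty, downward induction with~\eqref{eq:N} shows that $N_0$ is definable. Finally, $P_k$ is the restriction of $N_0$ to the sorts with at most $k$ ports on each side. The last statement is the case $r=1$.
\end{proof}

\subsection{Aperiodic morphisms}

We use Green's relations and the following standard facts on finite monoids~\cite{Pin86}.
\begin{itemize}
\item If $x\gJ xy$ then $x\gR xy$, and if $x\gJ yx$ then $x\gL yx$. The $\mathcal J$-class of $1$ is a group.
\item (Green's lemma) If $x\gR xy$, then right multiplication by $y$ is a bijection from the $\mathcal L$-class of $x$ onto that of $xy$, and it keeps each element in its $\mathcal R$-class.
\item The minimal ideal of a finite monoid $T$ contains an idempotent $e$, and $eTe$ is then a group.
\end{itemize}
A morphism $\pi\colon N\to B$ of finite monoids is \emph{aperiodic} if it is injective on every group contained in $N$.

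\begin{lemma}\label{lem:H}
Let $\pi\colon N\to B$ be aperiodic and let $t,s,s'\in N$. If $t\gR ts$, $ts\gH ts'$ and $\pi(s)=\pi(s')$, then $ts=ts'$.
\end{lemma}

\begin{proof}
Choose $z$ with $tsz=t$. By Green's lemma, right multiplication by $z$ is injective on the $\mathcal L$-class of $ts$, and $ts'z\gH t$.

By the same lemma, $T=\{g\in N: tg\gH t\}$ is the submonoid of the elements that permute the $\mathcal H$-class of $t$ by right multiplication. It contains $x=sz$ and $y=s'z$, and $\pi(x)=\pi(y)$.

Let $e$ be an idempotent of the minimal ideal of $T$. The elements $exe$ and $eye$ of the group $eTe$ have the same image under $\pi$, so they are equal. The permutation induced by $e$ is idempotent, hence trivial. Thus $tx=texe=teye=ty$, that is, $tsz=ts'z$. Injectivity gives $ts=ts'$.
\end{proof}

\begin{proposition}\label{prop:alg}
Let $M$ be a monoid generated by a finite set $A$. Let $\mathcal D$ be a Boolean algebra of subsets of $M$ that is closed under product and contains $\{a\}$ for every $a\in A$. Let $\gamma\colon M\to N$ be a morphism onto a finite monoid, and let $\pi\colon N\to B$ be aperiodic. If $\mathcal D$ contains $(\pi\gamma)^{-1}(b)$ for every $b\in B$, then it contains $\gamma^{-1}(n)$ for every $n\in N$.
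\end{proposition}

\begin{proof}
Write $[\![n]\!]=\gamma^{-1}(n)$ and $\langle n\rangle=(\pi\gamma)^{-1}(\pi(n))$, and write $\bar a=\gamma(a)$. Fix $n$, and assume by induction that $[\![p]\!]\in\mathcal D$ for all $p>_{\mathcal J}n$. Below, $a$ and $b$ range over $A$, and $p$ ranges over the elements with $p>_{\mathcal J}n$.

Let $I=\{x\in N: x\not\ge_{\mathcal J}n\}$. This is an ideal, possibly empty, and $1\notin I$. We first show that
\[
\gamma^{-1}(I)=\bigcup_{\bar a\in I}MaM\ \cup\bigcup_{\bar ap\bar b\in I}Ma[\![p]\!]bM .
\]
The right-hand side is contained in the left-hand side. Conversely, write an element of $\gamma^{-1}(I)$ as a word over $A$, and take a shortest factor whose image is in $I$. If it is not a single letter, it has the form $avb$. Put $x=\gamma(v)$. By minimality, none of $x$, $\bar ax$ and $x\bar b$ is in $I$. If we had $x\gJ n$, then $\bar ax\gL x$, so $\bar ax\bar b\gL x\bar b$ and $\bar ax\bar b\notin I$, a contradiction. Hence $x>_{\mathcal J}n$, as required. It follows that $Z=M\setminus\gamma^{-1}(I)$ belongs to $\mathcal D$.

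If $n\gJ1$, then $\gamma(Z)$ is the group of units. Since $\pi$ is injective on this group, $[\![n]\!]=Z\cap\langle n\rangle$ and we are done. Otherwise, consider the following two members of $\mathcal D$, where $s$ ranges over $N$:
\[
U=\bigcup_{p\bar a\,\mathcal J\,n,\ p\bar as=n}[\![p]\!]\,a\,\langle s\rangle,
\qquad
V=\bigcup_{\bar ap\,\mathcal L\,n}M\,a\,[\![p]\!].
\]
We claim that $[\![n]\!]=Z\cap U\cap V$.

Let $w\in[\![n]\!]$, and write $w$ as a word over $A$. Clearly $w\in Z$. The shortest prefix whose image is $\mathcal J$-equivalent to $n$ is nonempty, and it shows that $w\in U$. The shortest suffix with this property has an image $\mathcal L$-equivalent to $n$, and it shows that $w\in V$.

Conversely, let $w\in Z\cap U\cap V$. As $w\in U$, there are $t,s,s'$ such that $\gamma(w)=ts'$, $n=ts$, $t\gJ n$ and $\pi(s')=\pi(s)$. As $w\in Z$, we get $\gamma(w)\gJ n$, and hence $\gamma(w)\gR t\gR n$. As $w\in V$, we also get $\gamma(w)\gL n$. Lemma~\ref{lem:H} yields $\gamma(w)=n$.
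\end{proof}

\subsection{Construction of the sentence}

\begin{theorem}\label{thm:suf}
If $L$ is $k$-recognizable and $(k,r)$-aperiodic, then a sentence of $\DP_r$ defines the set of graphs in $L$ that have pathwidth at most $k$.
\end{theorem}

\begin{proof}
Let $M$ be $P_k$ together with a new identity $1$ and a new zero $0$, which is the value of every product with mismatched sorts. This monoid is generated by the finitely many $k$-letters.

Let $\mathcal D$ consist of the sets $X\subseteq M$ such that $X\cap P_k$ is definable. It contains all singletons. By Proposition~\ref{prop:pw}, it is a Boolean algebra. It is closed under product by Theorem~\ref{thm:product}: the set $XY\cap P_k$ is the union of the product of the sets of contexts $X\cap P_k$ and $Y\cap P_k$, of $X\cap P_k$ if $1\in Y$, and of $Y\cap P_k$ if $1\in X$.

Extend both $\sim_L$ and equality of $r$-behaviors to $M$ by making $\{0\}$ and $\{1\}$ two further classes. This gives two congruences of finite index. Let $B$ be the quotient of $M$ by the second one, let $N$ be its quotient by their intersection, and let $\gamma\colon M\to N$ and $\pi\colon N\to B$ be the projections. Behaviors are described by quantifier-free formulas, so every set $(\pi\gamma)^{-1}(b)$ belongs to $\mathcal D$.

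We check that $\pi$ is aperiodic. Let $g$ belong to a group in $N$ with identity $e$, and suppose that $\pi(g)=\pi(e)$. We must show that $g=e$. Write $g=\gamma(w)$. If $w$ is $0$ or $1$, then $g$ is idempotent and $g=e$. Otherwise $w$ is an $r$-idempotent context of $P_k$, because $\pi(g)$ is idempotent. By aperiodicity of $L$, we have $g^n=g^{n+1}$ for some $n$, and again $g=e$.

By Proposition~\ref{prop:alg}, every set $\gamma^{-1}(n)$ belongs to $\mathcal D$. The graphs of $L\cap P_k$ form a finite union of such sets, so they form a definable set.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Decidability}

Let $\CMSO$ be $\MSO$ with modular counting. We use Courcelle's theorem~\cite{Cou90} in the following form. Given $k$ and a $\CMSO$ sentence $\varphi$, one can compute a finite automaton for the set $W$ of words over the $k$-letters whose product is defined and is a graph satisfying $\varphi$.

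\begin{corollary}
Given $k$ and a $\CMSO$ sentence, it is decidable whether its language is definable in $\DP$ on pathwidth $k$. If it is, one can compute the least $r$ such that it is definable in $\DP_r$ on pathwidth $k$, together with a defining sentence.
\end{corollary}

\begin{proof}
Let $L$ be the language, and let $\eta$ be the syntactic morphism of $W$. Consider two nonempty words whose products are defined and have the same sort. These products are $\sim_L$-equivalent exactly when the words have the same image under $\eta$. In particular, $L$ is $k$-recognizable.

For a given $r$, compute the finite set of pairs $(\eta(x),\bh_r(x))$, where $x$ ranges over the nonempty words with a defined product. This is done by starting from the letters and closing under multiplication. The language is $(k,r)$-aperiodic if and only if, in every pair $(s,b)$ with $b$ idempotent, $s^n=s^{n+1}$ for some $n$. By Theorem~\ref{thm:main}, it suffices to run this test for $r=1,\dots,k$.

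Finally, $\DP_r$ is effectively contained in $\MSO$, and equivalence of sentences on pathwidth $k$ is decidable by Courcelle's theorem. A defining sentence can thus be found by enumeration.
\end{proof}

\subsection{The number of colors}

\begin{theorem}
On pathwidth $k$, the logic $\DP_k$ has the same expressive power as $\DP$, and $\DP_r$ is strictly stronger than $\DP_{r-1}$ for $2\le r\le k$.
\end{theorem}

\begin{proof}
The first claim follows from the two items of Theorem~\ref{thm:main}. For the second, it is enough to separate $\DP_k$ from $\DP_{k-1}$ on pathwidth $k$ for every $k\ge2$. We generalize Example~\ref{ex:twist}.

Let $\tau$ be the transposition of $1$ and $2$ in $[k]$. The context $w$ has the vertices $(i,j)$, for rows $i\in[k]$ and columns $0\le j\le4$. Each column is a clique, and $(i,j)$ is adjacent to $(i,j+1)$. The $i$-th left port is $(i,0)$ and the $i$-th right port is $(\tau(i),4)$. Moving from one column to the next, one row at a time, shows that $w\in P_k$.

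Let $G_n$ be obtained from $w^n$ by attaching $i$ new leaves to the $i$-th left port and $i$ new leaves to the $i$-th right port, for each $i$. Then $G_n=uw^nv$ for fixed $u,v\in P_k$. A sentence of $\DP_k$ can state that there are distinct vertices $x_i,y_i$, for $i\in[k]$, such that $x_i$ and $y_i$ each have exactly $i$ neighbors of degree one, and $\{(x_i,y_i,i):i\in[k]\}$ is feasible. In $G_n$, this asks for disjoint paths from the $i$-th left port of $w^n$ to its $i$-th right port. Each of these $k$ paths must use exactly one vertex of every column, so they follow the rows. The sentence therefore holds in $G_n$ exactly when $n$ is even.

We now show that $\bh_{k-1}(w^n)$ is eventually constant. By Lemmas~\ref{lem:pow} and~\ref{lem:cong}, no sentence of $\DP_{k-1}$ then distinguishes $G_n$ from $G_{n+1}$ for all $n$.

Let $\chi\colon[k]\to[k-1]$ be arbitrary. We first color $w$ so that, for each $i$, the $i$-th left and right ports have color $\chi(i)$ and are joined by a monochromatic path. If $\chi(1)=\chi(2)$, give each row $i$ the color $\chi(i)$. Otherwise, some row $p\notin\{1,2\}$ shares its color with another row. Color column $0$ by $\chi$, and obtain each further column from the previous one by recoloring one row:
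\[
\text{row $p$ to }\chi(1),\quad \text{row $1$ to }\chi(2),\quad \text{row $2$ to }\chi(1),\quad \text{row $p$ to }\chi(p).
\]
The last column is colored by $\chi\circ\tau$, so the ports have the required colors. At each step, the old color of the modified row also occurs in another row. Hence, for every color used by $\chi$, two consecutive columns have a common row of that color. As columns are cliques, each color class is connected.

Now let a $(k-1)$-demand on the ports be feasible in $w^n$, with $n\ge2$, and let $\chi$ be the coloring of the interface between the first two copies. Insert at this interface a copy of $w$ colored as above. Every witnessing path becomes a witnessing walk in $w^{n+1}$. So the finite set of feasible demands grows with $n$, while the equalities and edges between ports do not change. The behavior is eventually constant.
\end{proof}

\subsection{Order-invariant sentences}

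A sentence that uses an additional linear order on the vertices is \emph{order-invariant} if, in every graph, its truth does not depend on the choice of the order.

We use two known results. A minor-closed class of unbounded pathwidth contains all trees~\cite{RS83}. The second result is due to Potthoff~\cite{Pot95} (see also~\cite{BSW12}) and concerns rooted trees in which every node has zero or two children. The property that all leaves have even depth is first-order definable from the ancestor relation and an order on siblings, but not from the ancestor relation alone.

\begin{theorem}
Let $\mathcal C$ be a minor-closed class of graphs. If $\mathcal C$ has bounded pathwidth, then every order-invariant sentence of $\DP_r$ is equivalent on $\mathcal C$ to a sentence of $\DP_r$. Otherwise, some order-invariant sentence of $\DP_1$ is not equivalent on $\mathcal C$ to any sentence of $\DP$.
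\end{theorem}

\begin{proof}
Let $k\ge1$ bound the pathwidth, and let $L$ be the language of an order-invariant sentence of rank $q$. An \emph{ordered context} carries a linear order on its vertices other than the left ports. In a product $uv$, the ordered vertices of $u$ precede those of $v$. Lemmas~\ref{lem:cong} and~\ref{lem:pow} hold for ordered contexts and formulas using the order, with the same proofs.

If two contexts of $P_k$ admit orders that make them equivalent up to rank $q$, then they are $\sim_L$-equivalent, by invariance. So $L$ is $k$-recognizable.

Let $w\in P_k$ be $r$-idempotent, and order it arbitrarily. As in the proof of Lemma~\ref{lem:colors}, a right port that is also a left port has the same index on both sides. The other right ports of $w^n$ are ordered vertices of the last copy, so they are ordered as in $w$. All positive powers of $w$ thus satisfy the same atomic formulas, including those using the order. Lemma~\ref{lem:pow} gives $w^n\sim_L w^{n+1}$ for large $n$. Hence $L$ is $(k,r)$-aperiodic, and Theorem~\ref{thm:main} applies.

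Suppose now that the pathwidth is unbounded. Separator logic defines the trees with one vertex of degree two and all other vertices of degree one or three. With that vertex as the root, it also defines the ancestor relation. A linear order induces an order on siblings, so Potthoff's property has an order-invariant definition in $\DP_1$. Since paths in a tree are unique, the predicates of $\DP$ are first-order definable from the ancestor relation. No sentence of $\DP$ therefore defines this property on trees, and all trees belong to $\mathcal C$.
\end{proof}

\section{Conclusion}

On graphs of bounded pathwidth, a recognizable language is definable in disjoint-paths logic exactly when all its periodic behavior is visible in the linkages between boundaries. The same criterion applies at each level of the logic, with the linkages of that level.

Our proof uses the fact that membership in the language does not depend on the chosen path decomposition. For this reason it does not settle separation: given two $\CMSO$ sentences and a bound on the pathwidth, is there a sentence of $\DP$ that follows from the first and contradicts the second? It does not extend to bounded treewidth either. As for separator logic~\cite{Boj21}, that case contains the definability problem for first-order logic on trees.

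\appendix
\section*{Appendix}

\subsection*{The levels of disjoint-paths logic}

\noindent\textbf{Lemma~\ref{lem:levels}.} \emph{The logic $\DP_1$ has the same expressive power as separator logic. A property is definable in $\DP$ if and only if it is definable in some $\DP_r$.}

\begin{proof}
With one color, the triples of a demand are independent. Each of them states that two vertices are connected once the other vertices of $T$ are deleted. Up to a case distinction on equalities between the arguments, these are the predicates of separator logic.

The predicate $\disj_s$ is the link predicate that gives each of its $s$ pairs a different color. It remains to express in $\DP$ that an $r$-demand $D$ is feasible on a set $T_0$.

Fix a witnessing coloring, and a spanning forest of the subgraph induced by each color. Choose the witnessing paths so that their inner vertices form paths in these forests. The inner parts of two paths then intersect in a subpath, possibly empty. Let $T$ consist of $T_0$ and the ends of these intersections, so that $|T\setminus T_0|\le|D|^2$. Cut all paths at $T$. Two pieces that share an inner vertex lie in the same intersection, and so they are equal.

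Thus, if $D$ is feasible, there are a set $T\supseteq T_0$ with at most $|D|^2$ further vertices, a coloring of these vertices, and at most $|D||T|$ colored paths between vertices of $T$, such that:
\begin{itemize}
\item the inner vertices of each path lie neither in $T$ nor on another path;
\item the triples formed by the ends and colors of the paths contain a chain for each triple of $D$.
\end{itemize}
The converse follows from Lemma~\ref{lem:glue}. This condition is a finite disjunction of existential formulas of $\DP$, in which the vertices of $T$ are avoided by adding a one-vertex path for each of them.
\end{proof}

\subsection*{Products of definable sets}

\noindent\textbf{Theorem~\ref{thm:product}.} \emph{If two sets of contexts $K$ and $K'$ are definable in $\DP_r$, then so is $KK'$.}

\begin{proof}
We may assume that $K$ has sort $(h,i)$ and $K'$ has sort $(i,j)$. Choose $q\ge1$ such that both are unions of $\equiv^r_q$-classes. We call these classes \emph{types}.

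Let $w$ be a context of sort $(h,j)$, and let $\bar s$ be a tuple of $i$ distinct vertices. It suffices to express, by a formula in the ports and $\bar s$, that $w=uv$ with interface $\bar s$, $u\in K$ and $v\in K'$. The tuple $\bar s$ is then quantified existentially. Let $T$ consist of the ports of $w$ and the vertices of $\bar s$. By a finite disjunction, we may fix the equalities and edges between these vertices. List $T$ in a fixed order and put $m=|T|$.

For a connected component $C$ of $w-T$, let $H_C$ be the graph on $C\cup T$ whose edges are the edges of $w$ with an end in $C$. We view it as a context of sort $(m,m)$, with $T$ as both its left and its right ports.

\medskip\noindent\emph{Step 1: the type of $H_C$ is definable in $w$ from $T$ and a vertex $z\in C$.}
Membership in $C$ is expressed with a one-color link predicate. Quantifiers and the edge relation are therefore easily relativized to $H_C$. It remains to express that a demand $D$ on a set $T_0\subseteq C\cup T$ is feasible in $H_C$. The difficulty is that a path of $w$ between two vertices of $T$ may use another component.

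Let $T\cup T_0\subseteq T_1\subseteq C\cup T$. Call a demand on $T_1$ \emph{anchored} if each of its triples has an end in $C$. A path of $w$ that has an end in $C$ and no inner vertex in $T$ is a path of $H_C$. So an anchored demand is feasible in $(H_C,T_1)$ if and only if it is feasible in $(w,T_1)$.

We claim that $D$ is feasible in $(H_C,T_0)$ if and only if there are such a set $T_1$ with $|T_1\setminus(T\cup T_0)|\le m|D|$, a coloring of $T_1\setminus T_0$, and a feasible anchored demand on $T_1$ containing a chain for each triple of $D$.

This condition is sufficient by Lemma~\ref{lem:glue}. For necessity, take witnessing paths in $H_C$. No edge of $H_C$ joins two vertices of $T$, so a path meets $C$ between any two successive visits to $T$. For each path and each such pair of visits, put one of these vertices of $C$ into $T_1$. This adds at most $m|D|$ vertices. After cutting the paths at $T_1$, no piece has both ends in $T$, so the pieces witness an anchored demand. This proves the claim, and its condition is expressible in $\DP_r$.

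\medskip\noindent\emph{Step 2: components are counted up to a threshold.}
Contexts of sort $(m,m)$ with equal left and right port tuples commute. For such a context $H$, the set of feasible demands on the ports of $H^n$ grows with $n$, so $\bh_r(H^n)$ is eventually constant. By Lemma~\ref{lem:pow}, so is the type of $H^n$. There are finitely many types. By Lemma~\ref{lem:cong}, there is therefore a threshold $\theta$ such that the type of a product of such contexts depends only on the number of factors of each type, counted up to $\theta$.

\medskip\noindent\emph{Step 3: distributing the components.}
Let $T_u$ consist of $\bar s$ and the left ports, and let $T_v$ consist of $\bar s$ and the right ports. If $T_u\cap T_v$ contains a vertex outside $\bar s$, there is no factorization with interface $\bar s$. Otherwise, such a factorization amounts to two choices:
\begin{itemize}
\item a set of edges on $T_u$ and a set of edges on $T_v$ whose union is the set of edges of $w$ inside $T$;
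\item an assignment of each component $C$ to $u$ or to $v$, such that the neighbors of $C$ in $T$ lie in $T_u$ or in $T_v$, respectively.
\end{itemize}
Since $q\ge1$, the sides allowed for $C$ are determined by the type of $H_C$.

The context $u$ is obtained by taking the product of the contexts $H_C$ assigned to it with the graph on $T$ formed by its chosen edges, deleting the isolated ports $T\setminus T_u$, and declaring the ports of $u$. Deleting isolated ports does not affect link predicates, and quantifiers can exclude those ports without increasing the rank. The type of that product therefore determines the type of $u$. By Step~2, the type of $u$ depends only on its chosen edges and on the number of its components of each type, counted up to $\theta$. The same holds for $v$.

The pairs $(\min(a,\theta),\min(b,\theta))$ with $a+b=n$ depend only on $\min(n,2\theta)$. Hence the existence of a factorization with $u\in K$ and $v\in K'$ depends only on the number of components of $w-T$ of each type, counted up to $2\theta$. By Step~1, and since lying in the same component is definable, these truncated numbers are expressible in $\DP_r$.
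\end{proof}

\end{document}
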